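# Proof of double-logarithmic growth of the number entropy in disordered chains with two fluctuating sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the strongly disordered $t$–$V$ chain suggest that, after a quench, the entanglement entropy grows as $S\sim\ln t$ and the number entropy as $S_N\sim\ln\ln t$. We prove such growth when the potentials on two sites fluctuate in time, even if their amplitude decays as $t^{-\beta}$ with any $\beta<1/2$. For every interaction and sufficiently strong box disorder, the time-averaged number entropy of the evolving pure state is at least $(\frac12-o(1))\ln\ln t$. No assumption on level statistics is made. If the static chain has a logarithmic light cone, this bound is an equality and $S=(\ln t)^{1+o(1)}$. The exponent $1/2$ for $\beta$ cannot be improved. The strictly static interacting chain remains open.

**Introduction.—** In a strongly disordered interacting chain, a quench from a product state generates entanglement at the slow rate $S\sim\ln t$ [1]. When the particle number is conserved, a measurable part of $S$, the number entropy $S_N$, records the exchange of particles across the cut [2]. In a many-body localized (MBL) phase it should stay bounded.

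Kiefer-Emmanouilidis, Unanyan, Fleischhauer and Sirker [3] found something else in simulations of the $t$–$V$ chain. Their data follow $S_N\approx\frac\nu2\ln\ln t+b$, the saturation value grows with the chain length, and $S_N$ tracks $\ln S$ as it does for free fermions. They proposed that particles, like entanglement, may cover a distance $\ell$ in a time $e^{\ell}$. Later simulations support these findings [4,5]. Others attribute them to transients or resonances [6,7], and similar curves appear in models that are localized by construction [8].

Rigorous work has not decided the matter. Proofs of MBL for bounded fields and regular couplings assume limited level attraction [9–11]. Without this assumption it is known that rare nonresonant intervals exist and rule out normal conduction [12]. We know of no proof of a diverging lower bound on $S_N$ in the strongly disordered chain, with or without an external perturbation.

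In this letter we prove such a bound, with the optimal coefficient $\nu=1$. It applies to the Hamiltonian, disorder and initial states of Ref. [3], with one change: the two potentials next to the cut fluctuate. The evolution stays unitary, and the Hamiltonian may converge in norm to the static one. We do not prove or disprove the conjecture of Ref. [3] for the static chain itself.

Logarithmic spreading due to local noise was observed numerically in the Anderson insulator [13], and local baths have been used to test MBL [14]. Our proof combines three known ideas: entropy production as a measure of local equilibration [15], control of a chain from a few sites by repeated commutators [16], and the convergence of randomly driven finite systems to unitary designs [17]. What is new is a quantitative version that is uniform in the chain length and the potential, and that controls the entropies of individual pure states.

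**Number entropies.—** Take an open chain with sites $j=-L+1,\dots,L$, and let $A=\{j\le0\}$. For a pure state of definite particle number, let $\rho_A$ be the reduced state and $p(n)$ the distribution of the particle number $N_A$. We use

$$
S=-\operatorname{tr}\rho_A\ln\rho_A,\qquad S_N=-\sum_np(n)\ln p(n),
$$

$$
S^{(2)}=-\ln\operatorname{tr}\rho_A^2,\qquad S_N^{(2)}=-\ln\sum_np(n)^2 .
$$

They satisfy $S\ge S^{(2)}$ and $S_N\ge S_N^{(2)}$. We prove lower bounds for the Rényi entropies and upper bounds for $S$ and $S_N$.

**System.—** The static Hamiltonian is

$$
H=-\sum_j(c_j^\dagger c_{j+1}+\text{h.c.})+\sum_jD_jn_j+V\sum_jn_jn_{j+1},\tag{1}
$$

with any potential satisfying $|D_j|\le D/2$. Box disorder means that the $D_j$ are independent and uniform on this interval. The state evolves with

$$
\mathcal H_t=H+\lambda(t)\,[\xi_0(t)n_0+\xi_1(t)n_1],\qquad \lambda(t)=\varepsilon(1+t)^{-\beta}.\tag{2}
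$$

The pair $\xi=(\xi_0,\xi_1)$ is drawn at time zero and drawn afresh at each event of a Poisson process of rate $\kappa$. Its components are independent, with mean $0$, variance $1$ and $|\xi_j|\le2$. Telegraph noise, $\xi_j=\pm1$, is an example. We take $\beta\ge0$, and $\varepsilon,\kappa>0$ may be arbitrarily small.

The initial state $|s\rangle$ is a uniformly random half-filled occupation state. Entropies are evaluated in the pure state belonging to one $s$ and one noise history. They are then averaged over $s$, the noise and $t\in[T/2,T]$, which we denote by $\langle\cdot\rangle_T$. An overline denotes the disorder average.

We write $O(t)=e^{iHt}Oe^{-iHt}$ for the static evolution, and $I_r$ for the sites of the chain with $-r<j\le r$. Throughout, $T\ge T_0$. The constants $c,C,T_0$ may depend on $D,V,\varepsilon,\kappa,\beta$ and on the exponents $\eta,\theta$ below. They never depend on $L$, $T$, $s$ or the potential.

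**Thermalization.—** If the region $I_\ell$ has been thoroughly mixed, one expects $S_N\gtrsim\frac12\ln\ell$ and $S\gtrsim\ell$. To prove this for pure states, rather than for their mixture, we work with two copies. Let

$$
\sigma=\mathbb E\,(|\psi\rangle\langle\psi|)^{\otimes2}
$$

for a random half-filled state $\psi$, and define

$$
d_\ell(\sigma)=\sup_u\big\|u^{\otimes2}\sigma u^{\dagger\otimes2}-\sigma\big\|_1 .
$$

The supremum is over all unitaries $u$ that implement a $U(2\ell)$ rotation of the orbitals in $I_\ell$. Let $w$ be the probability, in one copy, that $|N_{I_\ell}-\ell|>\ell/4$.

**Lemma 1.** *For $1\le\ell\le L$,*

$$
\mathbb E\,e^{-S_N^{(2)}}\le C\ell^{-1/2}+d_\ell(\sigma)+w,\qquad
\mathbb E\,e^{-S^{(2)}}\le Ce^{-c\ell}+d_\ell(\sigma)+2w .
$$

The proof is in App. A. It remains to find out how large a region the two fluctuating sites can mix.

**Localization.—** Only one property of the static chain matters. In the Jordan–Wigner spin representation, let $E_r$ be the normalized partial trace onto $I_r$. Define the light-cone radius $R_T\le L$ as the smallest integer $r\ge1$ such that

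$$
\|O(t)-E_rO(t)\|\le T^{-4}\qquad(|t|\le2T)\tag{3}
$$

for all number-conserving $O$ on the sites $0,1$ with $\|O\|\le1$. The MBL scaling $t\sim e^\ell$ corresponds to $\overline{R_T}\le C\ln T$, which we call a logarithmic light cone.

Let $\sigma_{s,t}$ be the noise-averaged two-copy state at time $t$ for the initial state $s$. Put

$$
\ell_T=\min\Big(L,\ \frac{\ln T}{\ln\ln T}\Big).
$$

**Lemma 2.** *Let $0<\eta\le1$, suppose $R_T\le T^{1-2\beta-\eta}$, and set $\ell=\lfloor\eta\ell_T/100\rfloor$. For each $s$, we have $d_\ell(\sigma_{s,t})\le T^{-\eta/20}$ for all $t\in[T/2,T]$ outside a set of measure $CT^{1-\eta/2}$.*

The noise can inject only an entropy of order $R_T$ into the two-copy state. At most times that state must therefore nearly commute with $n_0$ and $n_1$. Commutators with $H$ pass this property from site to site, at a cost of a factor $C\ln^2T$ per site. The potential and the interaction drop out of these commutators, so disorder cannot stop the process. The proof is in App. B.

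The hypothesis of Lemma 2 is much weaker than MBL, and it can be verified (App. D).

**Lemma 3.**

*(i) For $V=0$ and box disorder of any strength $D>0$, $\overline{R_T}\le C\ln T$.*

*(ii) For every $V$ and $\theta>0$ there is a $D_0$ such that box disorder with $D\ge D_0$ gives $\mathbb P(R_T>T^\theta)\le Ce^{-T^{\theta/3}}$.*

*(iii) For every $V$ and large enough $D$, there are potentials with $|D_j|\le D/2$ for which $R_T\le C\ln T$ for all $T\ge T_0$.*

**Results.—** Our main result holds for each individual potential. It therefore also covers the binary disorder of Ref. [3] and the quasiperiodic potential of Ref. [5].

**Theorem.** *For every potential, every $V$ and every $L$ the following hold.*

*(a) For all $\beta\ge0$, and also for the static chain,*

$$
\langle S_N\rangle_T\le\tfrac12\ln R_T+C,\qquad \langle S\rangle_T\le R_T\ln2+C .
$$

*(b) If $\beta<1/2$ and $R_T\le T^{1-2\beta-\eta}$ for a fixed $\eta\in(0,1]$, then*

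$$
\langle S_N^{(2)}\rangle_T\ge\tfrac12\ln\ell_T-C,\qquad \langle S^{(2)}\rangle_T\ge c\,\ell_T-C .
$$

*(c) If $\beta>1/2$, then $\langle S_N\rangle_T\le\ln(1+\Delta)+C$, where $\Delta=\sup_t\|N_A(t)-N_A\|$ is the maximal charge transfer in the static chain.*

*Proof.* Parts (a) and (c) are proved in App. C. For (b), take $\ell$ from Lemma 2. We may assume $\ell\ge1$, since otherwise $\ell_T\le C$ and there is nothing to prove.

The uniform mixture of half-filled states is invariant under every number-conserving unitary. Hoeffding's inequality for sampling without replacement therefore bounds the average of $w$ over $s$ by $2e^{-\ell/16}$. Apply Lemma 1 to $\sigma_{s,t}$ and average over $s$ and $t$, using $d_\ell\le2$ at the exceptional times. Since $\ell\le\ln T$, this gives

$$
\big\langle e^{-S_N^{(2)}}\big\rangle_T\le C\ell^{-1/2},\qquad \big\langle e^{-S^{(2)}}\big\rangle_T\le Ce^{-c\ell}.\tag{4}
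$$

Jensen's inequality completes the proof. ∎

The growth is typical. By (4) and Markov's inequality, $S_N<\frac12\ln\ell_T-x$ has probability at most $Ce^{-x}$ with respect to the initial state, the noise and the time.

**Corollary.** *Consider box disorder and $L\ge\ln T$.*

*(i) For every $V$ and $\beta<1/2$ there is a $D_0$ such that, for $D\ge D_0$,*

$$
\overline{\langle S_N\rangle_T}\ge\tfrac12\ln\ln T-\tfrac12\ln\ln\ln T-C,\qquad
\overline{\langle S\rangle_T}\ge\frac{c\ln T}{\ln\ln T}-C .\tag{5}
$$

*(ii) If $\beta<1/2$ and the static chain has a logarithmic light cone, then*

$$
\overline{\langle S_N\rangle_T}=\tfrac12\ln\ln T+O(\ln\ln\ln T),\qquad
\overline{\langle S\rangle_T}=(\ln T)^{1+o(1)},\tag{6}
$$

*and the same holds for the second Rényi entropies.*

*(iii) For $V=0$ and every $D>0$, Eq. (6) holds when $\beta<1/2$, while $\overline{\langle S_N\rangle_T}\le C$ when $\beta>1/2$.*

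*Proof.* Take $\eta=\theta=\frac12-\beta$. The hypothesis of part (b) then fails with probability at most $C/\ln T$. This follows from Lemma 3(ii) in case (i), and from Markov's inequality in case (ii). Entropies are nonnegative, so the lower bounds survive the disorder average. The upper bounds follow from part (a) and Jensen's inequality. For (iii), use Lemma 3(i), part (c), and the bound $\overline\Delta\le C$ of App. D. ∎

The lower bounds (5) are unconditional and include the Heisenberg point $V=2$. For the interacting potentials of Lemma 3(iii), the two-sided law (6) is unconditional as well.

The other two observations of Ref. [3] also follow for $\beta<1/2$. First, Eq. (6) gives

$$
\overline{\langle S_N^{(2)}\rangle_T}=\big(\tfrac12+o(1)\big)\ln\overline{\langle S^{(2)}\rangle_T},
$$

which is the free-fermion relation with an unrenormalized coefficient. Second, at fixed $L$ and large $T$ we have $R_T\le L=\ell_T$. The late-time number entropy is then $\frac12\ln L+O(1)$, for every potential and every interaction.

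**Conclusions.—** In the strongly disordered $t$–$V$ chain, an arbitrarily weak fluctuation of two potentials forces the number entropy to grow at least as $(\frac12-o(1))\ln\ln t$. Within a logarithmic light cone, no faster growth is possible. The fluctuation may die out as any power slower than $t^{-1/2}$, whereas a faster decay leaves a chain with bounded charge transfer at bounded $S_N$. In particular, observing the asymptotic law in the presence of local noise does not show that the static chain is delocalized, since the Anderson insulator obeys it too.

Several questions remain. For the static interacting chain we obtain only the upper bound (a), which gives $\nu\le1$ under a logarithmic light cone. For $V\neq0$ and box disorder, that light cone is a hypothesis, needed only for the upper bounds in (6). Our lower bounds concern time averages rather than every single time, and we have not treated $\beta=1/2$.

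## Appendix A: Entropies of a locally invariant state

Write $I=I_\ell$. On the two copies define anticommuting fermions $c_j=c_j\otimes1$ and $c_j'=(-1)^N\otimes c_j$, where $N$ is the total particle number. The unitary $u^{\otimes2}$ rotates both flavors in the same way. It does the same for any two flavors $f_j,f'_j$ obtained from $c_j,c_j'$ by a site-independent unitary combination. For such flavors let

$$
Z_\varphi=\exp[i\varphi(N_A^f-N_A^{f'})].
$$

We first show that

$$
|\operatorname{tr}\sigma Z_\varphi|\le d_\ell(\sigma)+Ce^{-c\ell\sin^2\varphi}+\mathbb P_\sigma\big(|N_I^f-\ell|>\ell/2\big).\tag{A1}
$$

At the cost $d_\ell(\sigma)$ we may replace $\sigma$ by its average over any random $u$. We first permute the orbitals of $I$ uniformly at random. We then apply independent Haar-random $SU(2)$ rotations to the pairs of orbitals $(j,1-j)$, $j=1,\dots,\ell$.

Suppose a pair holds $k$ particles of flavor $f$ and $k'$ of flavor $f'$. Each flavor forms a spin $\mathbf s$ or $\mathbf s'$, of size $1/2$ if the pair is singly occupied by that flavor and of size $0$ otherwise. After averaging over the rotation, the pair contributes to $Z_\varphi$ the factor

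$$
e^{i\varphi(k-k')/2}\;\mathbb E_{\mathbf e}\,e^{i\varphi\,\mathbf e\cdot(\mathbf s-\mathbf s')},
$$

where $\mathbf e$ is uniform on the unit sphere. These factors are commuting normal contractions.

If $k=1$ and $k'\ne1$, the average equals $\cos(\varphi/2)$. If $k=k'=1$, it equals $1-\frac23\sin^2(\varphi/2)$ on the triplet and $\cos\varphi$ on the singlet. All three numbers are at most $g=1-\frac18\sin^2\varphi$ in modulus. The averaged operator is thus normal, with absolute value at most $g^P$, where $P$ counts the pairs with $k=1$.

Now fix an occupation pattern of $f$ with $|N_I^f-\ell|\le\ell/2$, and reveal the first $\lfloor\ell/8\rfloor$ pairs of the random permutation one at a time. At each step at least $\ell/4$ particles and $\ell/4$ holes remain. The next pair therefore has $k=1$ with conditional probability at least $1/32$. Hence

$$
\mathbb E\,g^P\le\big(1-\tfrac1{256}\sin^2\varphi\big)^{\lfloor\ell/8\rfloor},
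$$

and (A1) follows.

For the number entropy take $f=c$ and $f'=c'$. Then

$$
\mathbb E\sum_np(n)^2=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\operatorname{tr}\sigma Z_\varphi ,
$$

and integrating (A1) gives the first bound of Lemma 1.

For the purity we use a fermionic beam-splitter identity (compare Ref. [18]). Take $f_j=(c_j-ic_j')/\sqrt2$ and $f_j'=(c_j+ic_j')/\sqrt2$. For a set $X$ of sites let $Y_X=N_X^f-N_X^{f'}$. Let $\gamma_\mu$ run over the $m=2|X|$ Majorana operators $c_j+c_j^\dagger$ and $i(c_j^\dagger-c_j)$ in $X$, and define $\gamma_\mu'$ likewise.

The operators $\gamma_\mu\gamma_\mu'$ commute, square to $-1$, and sum to $2iY_X$. Expanding the exponential gives, for complex $z$ and expectations in $\psi\otimes\psi$,

$$
\big\langle e^{2izY_X}\big\rangle=\sum_{M}(\cos z)^{m-|M|}(\sin z)^{|M|}\,|\langle\psi|\gamma_M|\psi\rangle|^2 .\tag{A2}
$$

Here $\gamma_M$ is the ordered product over a subset $M$ of the Majorana operators. Odd subsets do not contribute. For $X=A$ and $z=\pi/4$ the right side is $\operatorname{tr}\rho_A^2$. Thus $\mathbb E\,e^{-S^{(2)}}=\operatorname{tr}\sigma Z_{\pi/2}$.

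It remains to bound the last term of (A1). Take $X=I$, so that $m=4\ell$. For real $z$ the left side of (A2) is at most $1$. Given a real $x$, choose $z_0\in[0,\pi/4)$ with $\tan z_0=\tanh|x|$. Comparing (A2) term by term at $z=-ix$ and $z=z_0$ gives

$$
\langle e^{2xY_I}\rangle\le\Big(\frac{\cosh x}{\cos z_0}\Big)^{m}=(\cosh2x)^{m/2}\le e^{4\ell x^2}.
$$

Therefore $\mathbb P(|Y_I|>\ell/2)\le2e^{-\ell/16}$. We have $2N_I^f=N_I^c+N_I^{c'}+Y_I$, and $Y_I$ commutes with $N_I^c+N_I^{c'}$. The last term of (A1) is consequently at most $2w+2e^{-\ell/16}$. This proves the second bound of Lemma 1. ∎

## Appendix B: Entropy production and spreading of the invariance

Fix $s$, and write $X^{[2]}=X\otimes1+1\otimes X$. Norms of two-copy states and of their commutators are trace norms.

*Step 1: the entropy budget.* Let $U_t$ be the propagator of (2). Then $W_t=e^{iHt}U_t$ is generated by $\lambda(t)\,\xi\cdot n(t)$, where $\xi\cdot n=\xi_0n_0+\xi_1n_1$. Let $\hat\sigma_t(\xi)$ be the average of $(W_t|s\rangle\langle s|W_t^\dagger)^{\otimes2}$ conditioned on $\xi(t)=\xi$, and let $\hat\sigma_t=\mathbb E_\xi\hat\sigma_t(\xi)$. The forward equation of the redrawing process is

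$$
\partial_t\hat\sigma_t(\xi)=-i\lambda\big[(\xi\cdot n(t))^{[2]},\hat\sigma_t(\xi)\big]+\kappa\big(\hat\sigma_t-\hat\sigma_t(\xi)\big).\tag{B1}
$$

Put $\chi_t(\xi)=\hat\sigma_t(\xi)-\hat\sigma_t$ and $a(t)=\mathbb E_\xi\|\chi_t(\xi)\|_1$.

Replace $n_j(t)$ by $E_{R_T}n_j(t)$ in (B1), and mark the resulting quantities with a tilde. By (3), the states change by at most $CT^{-3}$ for $t\le2T$. Since $|s\rangle$ is a product state, the new states live on a space of dimension $16^{R_T}$. The commutator does not change their von Neumann entropy $\mathcal S$, so

$$
\frac d{dt}\mathbb E_\xi\,\mathcal S(\tilde\sigma_t(\xi))
=\kappa\,\mathbb E_\xi\operatorname{tr}\big(\tilde\sigma_t(\xi)-\tilde\sigma_t\big)\big(\ln\tilde\sigma_t(\xi)-\ln\tilde\sigma_t\big)\ \ge\ \kappa\,\tilde a(t)^2 .
$$

The inequality follows from Pinsker's inequality, applied to both relative entropies, and Jensen's inequality. Singular logarithms are avoided by adding a small multiple of the maximally mixed state and removing it after integration. The entropy lies between $0$ and $R_T\ln16$. Hence

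$$
\int_0^{2T}a(t)^2\,dt\le CR_T .\tag{B2}
$$

*Step 2: the two fluctuating sites.* By (B1), $\partial_t\chi=-\kappa\chi+O(\lambda)$ with $\chi_0=0$. Therefore $\|\chi_t\|_1\le C\lambda(t)$ and $\|\partial_t\chi_t\|_1\le C\lambda(t)$. Put $\lambda_T=\lambda(T)$. On $[T/2,T+1]$ the function $a/\lambda_T$ is thus bounded and Lipschitz, with constants $C$.

By (B2) and the hypothesis on $R_T$, the integral of $(a/\lambda_T)^2$ is at most $CT^{1-\eta}$. So all $t\in[T/2,T]$ outside a set of measure $CT^{1-\eta/2}$ satisfy

$$
\int_t^{t+1}(a/\lambda_T)^2\le T^{-\eta/2}.
$$

Fix such a $t$ and put $\delta=T^{-\eta/12}$. The Lipschitz bound gives $a\le C\lambda_T\delta^2$ throughout $[t,t+1]$.

Let $m_j=\mathbb E_\xi\,\xi_j\hat\sigma(\xi)=\mathbb E_\xi\,\xi_j\chi(\xi)$, so that $\|m_j\|_1\le2a$. Taking moments of (B1) and using $\mathbb E\xi_j=0$, $\mathbb E\xi_j\xi_k=\delta_{jk}$, we find

$$
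\partial_t\hat\sigma=O(a),\qquad \partial_tm_j=-i\lambda\,[n_j(t)^{[2]},\hat\sigma]+O(a).
$$

Integrate the second equation, using the first to freeze $\hat\sigma$ at time $t$. For $0\le\tau_1<\tau_2\le1$ this gives

$$
\Big\|\int_{\tau_1}^{\tau_2}\lambda(t+\tau)\,[n_j(t+\tau)^{[2]},\hat\sigma_t]\,d\tau\Big\|_1\le C\lambda_T\delta^2 .
$$

The commutator is $C$-Lipschitz in $\tau$, and $\lambda(t+\tau)\ge c\lambda_T$. Choosing intervals of length $\delta$ shows that the commutator is at most $C\delta$ for every $\tau\in[0,1]$.

Return to the Schrödinger picture, write $\sigma=\sigma_{s,t}$, and define the seminorm

$$
q(X)=\max_{0\le\tau\le1}\big\|[X(\tau)^{[2]},\sigma]\big\|_1 .
$$

We have shown that

$$
q(n_0)+q(n_1)\le C\delta .\tag{B3}
$$

*Step 3: from site to site.* The Jacobi identity gives

$$
q([X,Y])\le4\|X\|\,q(Y)+4\|Y\|\,q(X).\tag{B4}
$$

Commutators with $H$ need a separate estimate, because $\|H\|$ grows with $L$.

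The $k$-fold commutator of $H$ with $n_j$ has norm at most $C^kk!$. Hence $F(\tau)=[n_j(\tau)^{[2]},\sigma]$ is analytic and bounded by $C$ in a strip of fixed width around the real axis. Its Chebyshev series on $[0,1]$, truncated at degree $k$, approximates both $F$ and $F'$ to within $Ce^{-ck}$.

For a polynomial $\Pi$ of degree $k$ on $[0,1]$, the Markov brothers' inequality states that $\max\|\Pi'\|\le2k^2\max\|\Pi\|$. It extends to matrix-valued polynomials by duality. Taking $k=\lceil C\ln T\rceil$ yields

$$
q([H,n_j])\le C\ln^2T\,\big(q(n_j)+\delta\big).\tag{B5}
$$

Let $K_j=c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j$ and $M_j=c_j^\dagger c_{j+1}-c_{j+1}^\dagger c_j$. For any potential and any $V$,

$$
[H,n_j]=M_j-M_{j-1},\qquad [n_j,K_j]=M_j,
$$

$$
[n_j,M_j]=-[n_{j+1},M_j]=K_j,\qquad [M_j,K_j]=2(n_j-n_{j+1}).
$$

On the central bond, $K_0=-[n_1,[H,n_0]]$ and $M_0=[n_0,K_0]$. By (B3)–(B5), both have $q\le C\delta\ln^2T$. Given $n_j$ and $M_{j-1}$, we obtain in turn

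$$
M_j=M_{j-1}+[H,n_j],\qquad K_j=[n_j,M_j],\qquad n_{j+1}=n_j-\tfrac12[M_j,K_j].
$$

Each such step multiplies the bound on $q$ by at most $C\ln^2T$. The same identities allow steps to the left. Thus every $n_j$, $K_j$ and $M_j$ inside $I_\ell$ satisfies $q\le(C\ln^2T)^{\ell+1}\delta$.

By the Givens decomposition, every $U(2\ell)$ rotation is a product of at most $C\ell^2$ rotations of adjacent orbitals. Each factor is $e^{iX}$, where $X$ is a combination of $n_j,n_{j+1},K_j,iM_j$ with bounded real coefficients. Conjugation by this factor moves $\sigma$ by at most $q(X)$, and these distances add. Therefore

$$
d_\ell(\sigma)\le C\ell^2(C\ln^2T)^{\ell+1}\,T^{-\eta/12}\le T^{-\eta/20},
$$

where we used $\ell\le\eta\ln T/(100\ln\ln T)$ and $T\ge T_0$. ∎

## Appendix C: Upper bounds

*Part (a).* Let $h$ be the hopping and interaction on the bond $(0,1)$. Write

$$
U_t=e^{-i(H-h)t}G_tW_t,\qquad G_t=e^{i(H-h)t}e^{-iHt}.
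$$

The first factor acts separately on the two halves and conserves $N_A$, so it changes neither entropy. Also $\dot G_t=-iG_th(t)$.

Let $Q_r$ be obtained from $G_tW_t$ by applying $E_r$ to the generators $h(t)$ and $n_j(t)$. It is a number-conserving unitary on $I_r$, and $Q_L=G_tW_t$.

Put $R=R_T$. In the state $Q_R|s\rangle$ we have $S\le R\ln2$. The variance of $N_A$ in this state equals that of $N_{A\cap I_R}$. Its average over $s$ is at most the variance in the uniform half-filled mixture, which is invariant under $Q_R$. That variance is hypergeometric and at most $R/4$.

An integer-valued variable of variance $v$ has entropy at most

$$
\tfrac12\ln\big[2\pi e\,(v+\tfrac1{12})\big].\tag{C1}
$$

By concavity, the average of $S_N$ over $s$ is at most $\frac12\ln R+C$.

We now pass from $Q_R$ to $Q_L$. The Lieb–Robinson bound [19] gives $R\le\lceil T^2\rceil=:r_0$, and $\|Q_{2r}-Q_r\|\le Ce^{-r/2}$ for $r\ge r_0$. Equation (3) gives $\|Q_{r_0}-Q_R\|\le CT^{-3}$.

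By the Fannes–Audenaert inequality, a change of size $x$ in a unitary on $I_r$ changes either entropy by at most $C(xr+\sqrt x)$. Summing over the steps $R\to r_0\to2r_0\to4r_0\to\cdots$ gives a total change of at most $C$, uniformly in $L$. ∎

*Part (c).* Let $Q$ be the infinite-time average of $N_A(t)$ under $H$. Then $[H,Q]=0$ and $\|Q-N_A\|\le\Delta$. Since $n_j$ commutes with $N_A$, the operators

$$
B_j=i\int_0^\infty e^{-\kappa\tau}[n_j(\tau),Q]\,d\tau
$$

have norm at most $C\Delta$. Integration by parts gives $i[H,B_j]=\kappa B_j-i[n_j,Q]$.

Consider $\mathcal Q_t=U_t^\dagger(Q+\lambda\,\xi\cdot B)U_t$. Between Poisson events its derivative is

$$
\kappa\lambda\,U_t^\dagger(\xi\cdot B)U_t+O\big(\Delta(\lambda^2+|\dot\lambda|)\big).
$$

The events occur at rate $\kappa$ and produce jumps of size $O(\Delta\lambda)$ with mean $-\lambda U_t^\dagger(\xi\cdot B)U_t$. On average they cancel the first term. Thus $(\mathcal Q_t-\mathcal Q_0)|s\rangle$ is the sum of a martingale of mean square at most $C\Delta^2\int\lambda^2$ and a drift of norm at most $C\Delta\int(\lambda^2+|\dot\lambda|)$.

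Both integrals converge for $\beta>1/2$. Hence

$$
\mathbb E\,\big\|(U_t^\dagger N_AU_t-N_A)|s\rangle\big\|^2\le C\Delta^2 .
$$

Since $|s\rangle$ is an eigenstate of $N_A$, this bounds the mean variance of $p(n)$. Equation (C1) and concavity prove the claim. ∎

## Appendix D: The light cone of the disordered chain

*The case $V=0$.* Let $g_{jk}(t)$ be the one-particle propagator. For box disorder of any strength, dynamical localization [20] gives

$$
\overline{\sup_t|g_{jk}(t)|}\le Ce^{-c|j-k|},
$$

uniformly in $L$. Every $O$ in (3) is an even polynomial in $c_0,c_1$ and their adjoints. Truncating $c_j(t)=\sum_kg_{jk}(t)c_k$ to $I_r$ and using Markov's inequality gives $\mathbb P(R_T>r)\le CT^4e^{-cr}$. This proves Lemma 3(i).

The norm of $N_A(t)-N_A$ is at most the trace norm of the corresponding one-particle operator. That is at most $\sum_{j\le0<k}(|g_{jk}|+|g_{kj}|)$. Therefore $\overline\Delta\le C$.

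*Nonresonant intervals.* For $V\ne0$ we use Theorem 1 of De Roeck, Giacomin, Huveneers and Prośniak [12], which needs no assumption on level statistics. Consider $m$ spins with Hamiltonian

$$
\mathsf H=\sum_xh_xZ_x+\sum_X\gamma^{|X|}W_X .
$$

The $h_x$ are independent and uniform on $[0,1]$. The $W_X$ are fixed self-adjoint operators on intervals $X$, with $\|W_X\|\le1$. For small $\gamma$, with probability at least $e^{-am}$, there is a unitary $\mathsf U$ with two properties:

- $\mathsf U^\dagger\mathsf H\mathsf U$ is diagonal in the $Z$ basis.
- If $O$ acts on at most two adjacent sites, then $\mathsf U^\dagger O\mathsf U=\sum_{n\ge0}O_n$, where $O_n$ is supported within distance $n$ of $O$ and $\|O_n\|\le Ce^{-bn}\|O\|$.

Here $a$ and $e^{-b}$ are positive powers of $\gamma$, so $a/b\to0$ as $\gamma\to0$.

The restriction $H_\Gamma$ of (1) to an interval $\Gamma$ has this form, with $\gamma^2=O((1+|V|)/D)$, after rescaling and adding a uniform field. The uniform field commutes with $H_\Gamma$ and generates on-site rotations, so it does not affect the following estimate. Call $\Gamma$ *good* if such a unitary exists.

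Let $\Gamma$ be good, with $m$ sites. Conjugate each local term of the Hamiltonian by $\mathsf U$ and take its diagonal part. This writes the diagonalized Hamiltonian as a sum of commuting terms, of range at most $2n+2$ and norm at most $Ce^{-bn}$.

Let $O$ and $O'$ be operators of norm one on the two end sites. Discard all terms with $n>m/10$, both in the Hamiltonian and in the expansions of $O$ and $O'$. For $m\ge7$ the remaining commuting dynamics never makes their supports overlap. Hence

$$
\big\|[e^{iH_\Gamma t}Oe^{-iH_\Gamma t},O']\big\|\le Cm(1+|t|)e^{-bm/10}.
$$

For $m\ge m_T=\lceil80b^{-1}\ln T\rceil$ and $|t|\le2T$, the right side is at most $\zeta=CT^{-7}\ln T$.

*A good interval is a barrier.* This step follows the idea of Ref. [21]. Let $\Gamma$ be good, of length at least $m_T$, and to the right of site $1$. Write $H=H^0+v+v'$, where $v$ and $v'$ are the bonds attaching $\Gamma$ on its left and right. Put $H'=H^0+v$.

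Each bond is a sum of a few products of single-site operators, so

$$
\big\|[e^{iH^0\tau}ve^{-iH^0\tau},v']\big\|\le C\zeta\qquad(|\tau|\le2T).
$$

The unitary $e^{iH'\tau}e^{-iH^0\tau}$ is generated by the evolved bond $v$. It therefore commutes with $v'$ up to an error $CT\zeta$.

Under $H^0$, an operator $O$ on the sites $0,1$ stays to the left of $\Gamma$ and commutes with $v'$. It follows that $\|[e^{iH'\tau}Oe^{-iH'\tau},v']\|\le CT\zeta\|O\|$. By Duhamel's formula, removing $v'$ changes $O(t)$ by at most $CT^2\zeta\|O\|$.

Repeat the argument with a good interval on the left. Since $CT^2\zeta\ll T^{-4}$, we conclude that $R_T\le r$ whenever $I_r$ contains a good interval of length at least $m_T$ on each side of the sites $0,1$.

*Proof of Lemma 3(ii) and (iii).* Choose $D_0$ so that $80a/b<\theta/2$. An interval of length $m_T$ is then good with probability at least $cT^{-\theta/2}$.

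If $L\le T^\theta$, there is nothing to prove. Otherwise each side contains at least $cT^\theta/\ln T$ disjoint intervals of this length within distance $T^\theta$, and their potentials are independent. The probability that one side has no good interval is at most $2\exp(-cT^{\theta/2}/\ln T)$. This proves (ii).

For (iii), note that good potentials exist on intervals of every length, since they have positive probability. For each $k\ge1$, place one on $[2^k,2^{k+1})$ and one on $(-2^{k+1},-2^k]$. Then $R_T\le4m_T\le C\ln T$. ∎

## References

[1] M. Žnidarič, T. Prosen, and P. Prelovšek, Phys. Rev. B **77**, 064426 (2008); J. H. Bardarson, F. Pollmann, and J. E. Moore, Phys. Rev. Lett. **109**, 017202 (2012).

[2] A. Lukin *et al.*, Science **364**, 256 (2019).

[3] M. Kiefer-Emmanouilidis, R. Unanyan, M. Fleischhauer, and J. Sirker, Phys. Rev. Lett. **124**, 243601 (2020), arXiv:2003.04849.

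[4] M. Kiefer-Emmanouilidis, R. Unanyan, M. Fleischhauer, and J. Sirker, arXiv:2010.00565 and arXiv:2012.12436.

[5] S. Sharifan, M. Kiefer-Emmanouilidis, and J. Sirker, arXiv:2610.25557.

[6] D. J. Luitz and Y. Bar Lev, Phys. Rev. B **102**, 100202(R) (2020).

[7] R. Ghosh and M. Žnidarič, Phys. Rev. B **105**, 144203 (2022).

[8] D. Aceituno Chávez, C. Artiaco, T. Klein Kvorning, L. Herviou, and J. H. Bardarson, arXiv:2312.13420.

[9] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[10] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[11] D. S. Borgnia *et al.*, arXiv:2612.43760.

[12] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

[13] T. L. M. Lezama and Y. Bar Lev, SciPost Phys. **12**, 174 (2022).

[14] D. Sels, Phys. Rev. B **106**, L020202 (2022); A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, Phys. Rev. B **105**, 174205 (2022).

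[15] H. Spohn, J. Math. Phys. **19**, 1227 (1978); M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[16] D. Burgarth, S. Bose, C. Bruder, and V. Giovannetti, Phys. Rev. A **79**, 060305(R) (2009).

[17] L. Banchi, D. Burgarth, and M. J. Kastoryano, Phys. Rev. X **7**, 041015 (2017).

[18] H. Pichler, L. Bonnes, A. J. Daley, A. M. Läuchli, and P. Zoller, New J. Phys. **15**, 063003 (2013).

[19] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[20] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[21] B. Nachtergaele and J. Reschke, arXiv:1906.10167.
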